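\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\din}{in}
\DeclareMathOperator{\dout}{out}

\title{A Simpler Decremental Data Structure for\\ Connectivity and Dominators in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Georgiadis, Hansen, Italiano, Krinninger and Parotsidis (ICALP 2017). A digraph $G$ with $n$ vertices and initially $m$ edges can be maintained under edge deletions, deterministically, in $O(mn\log n)$ total time and $O(n^2\log n)$ space, so that one can decide in constant time whether two given vertices stay strongly connected when a third one fails. The original proof maintains a system of interlocking SCC-decompositions. Ours uses a fixed tree of copies of one five-step procedure, which works on vertex lists and counters and whose running times telescope. The only algorithm we quote is the static computation of strongly connected components in linear time. The same bounds follow for decremental dominator trees.
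\end{abstract}

\section{Introduction}

A \emph{decremental} graph algorithm answers queries about a graph whose edges are deleted one by one, and is measured by its total time over all deletions. For directed graphs, a basic task of this kind is to maintain the strongly connected components (SCCs). In the \emph{extended decremental SCC problem}, a query names three vertices $u,v,w$ and asks whether $u$ and $v$ lie in one SCC of $G\setminus w$. Georgiadis, Hansen, Italiano, Krinninger and Parotsidis~\cite{GHIKP} solved this problem deterministically with $O(mn\log n)$ total time, $O(n^2\log n)$ space and constant query time. From this theorem they derived decremental algorithms for dominators and for several notions of $2$-connectivity.

The obvious approach runs a decremental SCC algorithm on each of the $n$ graphs $G\setminus w$. With the algorithm of \L\k{a}cki~\cite{Lacki} this takes $O(mn^2)$ time. The later and much more involved algorithms of Bernstein, Probst and Wulff-Nilsen~\cite{BPW} and of van den Brand et al.~\cite{Brand} give $O(mn\log^4 n)$ expected time and $m^{1+o(1)}n$ deterministic time, respectively. Neither bound implies the theorem, and we know of no earlier proof other than the original one.

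That proof builds on \L\k{a}cki's SCC-decomposition, a tree of nested strongly connected subgraphs with a condensed graph at each internal node. A deletion is handled at a lowest common ancestor and makes subtrees move up the tree. Georgiadis et al.\ join many partial decompositions together. They add a second recursive update procedure, with its own analysis, to split a leaf of one decomposition when the root of another breaks. They then change the representation to obtain the space bound.

Our contribution is a proof that needs no dynamic tree, no stored condensed graph, no second update procedure and no change of representation. It does not quote \L\k{a}cki's theorem either. For a vertex set $X$, let $W(X)$ be the total cost of scanning all but the largest piece whenever an SCC of $G[X]$ breaks. It is standard that $W(X)=O(m\log n)$. Our main lemma says that, given these pieces for $G[X]$, we can produce them for $G[X\cup\{p\}]$ in $O(n)$ space and in total time proportional to
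\[
O(m)+W(X)-W(X\cup\{p\}).
\]
The $n$ sets $V\setminus\{w\}$ can be grown from the empty set by $O(n\log n)$ additions of a single vertex, arranged in $O(n)$ paths. The $W$-terms cancel along each path, and the theorem follows.

Several ingredients come from earlier work. Recursively halving the set of vertices that may fail, storing degrees in place of edges, and answering queries from a matrix of labels are ideas of~\cite{GHIKP}. Removing components of in- or out-degree zero (Lemma~\ref{lem:peel}) is \L\k{a}cki's method~\cite{Lacki}, which builds on decremental reachability in acyclic graphs~\cite{Italiano}. Charging a split to its smaller pieces is classical~\cite{ES}, and is applied to SCCs in, e.g., \cite{CDHS,GHIKP}. The closest statement to our main lemma is due to Bernstein, Probst Gutenberg and Saranurak~\cite{BPS}, who present \L\k{a}cki's method one vertex at a time at a cost of $O(m\log n)$ per vertex. Here that cost would give $O(mn\log^2 n)$. What we add is a form of the one-vertex step whose cost telescopes, so that this step alone suffices.

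As in~\cite{GHIKP}, the theorem lets us maintain the dominator tree of a flow graph within the same bounds, and we include the short derivation. We do not revisit the other applications in~\cite{GHIKP}, its algorithm for reducible graphs, or its lower bound.

\section{Notation and Terminology}

Let $G=(V,E)$ be a simple digraph with $n$ vertices and initially $m\ge1$ edges. The letter $G$ always refers to the current graph, which is stored once, as lists of incoming and outgoing edges. We write $G[X]$ for the subgraph induced by $X$, $G\setminus w$ for $G[V\setminus\{w\}]$, and $X+p$ for $X\cup\{p\}$ when $p\notin X$. We regard SCCs as vertex sets. The SCCs of a static digraph can be found in linear time~\cite{Tarjan}. Space is counted in words, and logarithms are binary.

An initially isolated vertex is strongly connected only to itself, and its failure affects no other vertex. One such vertex can therefore stand in for all of them, so we assume $n\le 2m+1$.

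The \emph{volume} $\vol(x)$ of a vertex $x$ is one plus the number of edges incident to $x$ in the \emph{initial} graph. Thus volumes never change, and the edges at $x$ can always be scanned in $O(\vol(x))$ time. The volume of a set is the sum of the volumes of its vertices. Let $M=\vol(V)=n+2m$. Then $M=O(m)$ and $\log M=O(\log n)$.

\section{A Data Structure for the Extended Decremental SCC Problem}

\subsection{Reporting the Pieces of a Broken SCC}

Let $X\subseteq V$. When an edge $(a,b)$ is deleted, an SCC of $G[X]$ can change only if it contains both $a$ and $b$. If it does change, it \emph{breaks} into two or more new SCCs, which we call its \emph{pieces}.

\begin{definition}[Report]
A \emph{report for $X$} on a deletion is a list of all the pieces of the broken SCC of $G[X]$, except for one piece of maximum volume. Each listed piece is given as a list of vertices. If no SCC breaks, the report is empty. The \emph{volume} of a report is the total volume of its listed pieces. We let $W(X)$ be the total volume of the reports for $X$ over the whole deletion sequence.
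\end{definition}

The number $W(X)$ does not depend on how ties are broken. It is used only in the analysis.

\begin{lemma}\label{lem:half}
Each vertex is listed in at most $\log M$ reports for $X$. Hence $0\le W(X)\le M\log M$.
\end{lemma}

\begin{proof}
A listed piece has no more volume than the omitted one. So whenever $x$ is listed, the volume of its SCC falls by at least half. That volume starts at $M$ or less, never grows, and is at least~$1$. For the second claim, multiply by $\vol(x)$ and sum over $x$.
\end{proof}

\subsection{Adding One Vertex}

Fix $X\subseteq V$ and $p\notin X$, and let $K^*$ be the SCC of $p$ in $G[X+p]$. Each SCC of $G[X]$ lies inside $K^*$ or is disjoint from it. Each SCC of $G[X+p]$ other than $K^*$ avoids $p$, and so is an SCC of $G[X]$. Therefore
\begin{equation}\label{eq:sccs}
\text{the SCCs of $G[X+p]$ are $K^*$ and the SCCs of $G[X]$ disjoint from $K^*$.}
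\end{equation}
The next lemma shows how to shrink a superset of $K^*$ down to $K^*$.

\begin{lemma}\label{lem:peel}
Let $K\supseteq K^*$ be the union of $\{p\}$ and some SCCs of $G[X]$, called \emph{blocks}. For $B\subseteq K$, let $\din(B)$ count the edges from $K\setminus B$ to $B$, and let $\dout(B)$ count the edges from $B$ to $K\setminus B$.
\begin{itemize}
\item[(a)] A block $B$ with $\din(B)=0$ or $\dout(B)=0$ is disjoint from $K^*$.
\item[(b)] If there is no such block, then $K=K^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A block $B$ that meets $K^*$ is a proper subset of $K^*$, since $p\notin B$. As $G[K^*]$ is strongly connected, edges run in both directions between $B$ and $K^*\setminus B\subseteq K\setminus B$.

(b) Start at any block and repeatedly follow an edge from the current block to the rest of $K$. No block is visited twice, because the blocks are distinct SCCs of $G[X]$. So we arrive at $p$, and every block reaches $p$ in $G[K]$. Symmetrically, $p$ reaches every block. Hence $K\subseteq K^*$.
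\end{proof}

We now describe a structure, the \emph{relay from $X$ to $X+p$}, that turns reports for $X$ into reports for $X+p$. Between deletions it holds:
\begin{itemize}
\item the set $K=K^*$ and its volume;
\item the partition of $K$ into \emph{parts}, namely $\{p\}$ and the blocks;
\item the counters $\din(B)$ and $\dout(B)$ of each part $B$.
\end{itemize}
The set $K$ and the parts are doubly linked lists. An array records, for each vertex, its part (if any) and its positions in the lists. No edges are stored, so the relay occupies $O(n)$ words. It is initialized in $O(M)$ time from the SCCs of $G[X]$ and $G[X+p]$.

The relay has one basic operation, which is to \emph{move} a vertex $x$ to another part or out of $K$. Only the edges at $x$ change their contribution to the counters, and each contributes to at most two of them. By scanning these edges in $G$, we perform a move and keep all counters correct in $O(\vol(x))$ time.

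After an edge $(a,b)$ has been removed from $G$, the relay receives the report $R$ for $X$ and runs the following procedure. Reports are read-only and are passed by pointer.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Procedure} $\textsc{Relay}(a,b,R)$
\begin{enumerate}
\item If $a\notin K$ or $b\notin K$, return $R$.
\item If $a$ and $b$ are in different parts, decrement $\dout$ of the part of $a$ and $\din$ of the part of $b$.
\item For each piece listed in $R$, create a new block and move the vertices of the piece into it.
\item Let $L$ be an empty list. While some block $B$ has $\din(B)=0$ or $\dout(B)=0$, append a copy of $B$ to $L$, move the vertices of $B$ out of $K$, and discard the block.
\item If some set in $L$ has larger volume than $K$, replace a set of maximum volume in $L$ by a copy of $K$. Return $L$.
\end{enumerate}
\end{minipage}}
\end{center}

By Lemma~\ref{lem:peel}(a), no block has a zero counter when a call begins. Step~4 therefore inspects a block only after it is created or one of its counters changes. Blocks awaiting inspection are kept in a queue, with a flag to prevent duplicates.

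\begin{lemma}\label{lem:relay}
On each deletion the relay returns a report for $X+p$. For an absolute constant $c$, its total time, including initialization, is at most
\[
c\,\bigl(2M+W(X)-W(X+p)\bigr).
\]
\end{lemma}

\begin{proof}
\emph{Correctness.} Suppose the call returns in Step~1. Then $G[K]$ has lost no edge, so $K$ is still the SCC of $p$, and its blocks and counters are unchanged. By~\eqref{eq:sccs}, the graphs $G[X]$ and $G[X+p]$ have the same SCCs outside $K$, both before and after the deletion. So $R$ is a report for $X+p$.

Otherwise $a,b\in K$. Then $K$ is the only SCC of $G[X+p]$ that can break, and a broken SCC of $G[X]$ must be a block. Step~2 removes the deleted edge from the counters. Step~3 splits the broken block, if there is one, and the omitted piece is what remains of the old block. Now the blocks are SCCs of the new $G[X]$, and $K$ contains the new $K^*$. By Lemma~\ref{lem:peel}, Step~4 preserves $K\supseteq K^*$ and ends with $K=K^*$. By~\eqref{eq:sccs}, the sets in $L$ are then the other SCCs of $G[X+p]$ inside the old $K$. Step~5 returns all of these SCCs, counting $K$, except one of maximum volume.

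\emph{Running time.} Consider the calls that get past Step~1. Let $I$ be the total volume of the reports they receive, and let $J$ be the total volume of the reports they return. Every other call returns the report it receives, so
\[
W(X)-I=W(X+p)-J.
\]
A vertex leaves $K$ at most once, so the sets appended in Step~4 have total volume at most $M$ over all calls. Step~5 can only lower the volume of $L$. Hence $J\le M$, and
\begin{equation}\label{eq:I}
I\le M+W(X)-W(X+p).
\end{equation}
There are at most $m$ calls, and Steps~1 and~2 take constant time per call. Over all calls, Step~3 takes $O(m+I)$ time and the removals in Step~4 take $O(M)$ time. Each inspection in Step~4 is charged to the operation that queued the block. Step~5 also takes $O(M)$ time in total, because $K$ is copied only when a set of larger volume has just left it. The total time is thus $O(M+I)$, and~\eqref{eq:I} gives the bound.
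\end{proof}

\subsection{Sharing Relays among All Failed Vertices}

\begin{lemma}\label{lem:tree}
There is a rooted tree $T$, with nodes labeled by subsets of $V$, such that the root is $\emptyset$, the leaves are the $n$ sets $V\setminus\{w\}$, and each child of a node $X$ has the form $X+p$. It has at most $n\lceil\log n\rceil$ edges, and these can be partitioned into $2n-2$ downward paths.
\end{lemma}

\begin{proof}
Begin at the root with $S=V$. At a node $V\setminus S$ with $|S|\ge2$, divide $S$ into sets $S_1,S_2$ whose sizes differ by at most one. For $i=1,2$, attach a path that adds the vertices of $S\setminus S_i$ one at a time. This path ends at $V\setminus S_i$, where we recurse.

There are $n-1$ divisions, each creating two paths with $|S|$ edges between them. The divisions occur on $\lceil\log n\rceil$ levels of the recursion, and the sets $S$ on one level are disjoint.
\end{proof}

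\begin{theorem}[Georgiadis et al.~\cite{GHIKP}]\label{thm:main}
There is a deterministic data structure that processes any online sequence of edge deletions in a digraph $G$ with $n$ vertices and initially $m$ edges in $O(mn\log n)$ total time, including initialization, and $O(n^2\log n)$ space. At any point, given vertices $u,v,w$, it decides in $O(1)$ worst-case time whether $u$ and $v$ are strongly connected in $G\setminus w$.
\end{theorem}

\begin{proof}
Place a relay on each edge of $T$. Keep also a matrix $A$ in which $A[u,w]$, for $u\ne w$, is a label of the SCC of $u$ in $G\setminus w$. It is initialized by $n$ static SCC computations. The answer to a query is yes exactly when $w\notin\{u,v\}$ and $A[u,w]=A[v,w]$.

To delete an edge, remove it from the adjacency lists in $O(n)$ time and traverse $T$ from the root down. The report for the root $\emptyset$ is empty. By Lemma~\ref{lem:relay}, each relay turns the report for its upper node into the report for its lower node. At the leaf $V\setminus\{w\}$, give each listed piece a fresh label in column $w$ of $A$. The omitted piece keeps the old label, so $A$ is again correct. Then discard all reports.

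Each relay, with the report it creates, takes $O(n)$ words. The graph and the matrix take $O(n^2)$ words. So the space is $O(n^2\log n)$.

For the time, sum the bound of Lemma~\ref{lem:relay} over the edges of $T$. Along a downward path from $X$ to $Y$, the $W$-terms telescope to $W(X)-W(Y)$, which is at most $M\log M$ by Lemma~\ref{lem:half}. By Lemma~\ref{lem:tree}, all relays together take time at most
\[
c\,\bigl(2M\cdot n\lceil\log n\rceil+(2n-2)\cdot M\log M\bigr)=O(mn\log n).
\]
Each column $w$ of $A$ costs a further $O(M+W(V\setminus\{w\}))=O(m\log n)$ time.
\end{proof}

To compare the two data structures, follow the path of $T$ to $V\setminus\{w\}$ and append one more relay that adds $w$. The sets $K$ along this path are the subgraphs of an SCC-decomposition of $G$ with $w$ as a root, and the blocks of each $K$ are its children. The relays thus hold the same kind of information as the joint SCC-decomposition of~\cite{GHIKP}, but never link these sets into trees.

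\section{Dominators under Edge Deletions}

Let $s$ be a start vertex from which all vertices are initially reachable. A vertex $w$ \emph{dominates} a reachable vertex $v$ if it lies on all paths from $s$ to $v$. The dominators of $v$ are linearly ordered by dominance, beginning with $s$ and ending with $v$. For $v\ne s$, the last one before $v$ is its parent $d(v)$ in the \emph{dominator tree}. The reduction below is that of~\cite{GHIKP}.

\begin{corollary}
The dominator tree of the vertices reachable from $s$ can be maintained deterministically under edge deletions in $O(mn\log n)$ total time and $O(n^2\log n)$ space, with constant-time dominance queries.
\end{corollary}

\begin{proof}
Edges entering $s$ are irrelevant, so we replace them by permanent edges $(v,s)$ for all $v\ne s$. We then add an isolated vertex $z$ and apply Theorem~\ref{thm:main} to the resulting graph $H$, which has $O(m)$ edges. For $v\in V$ and $w\notin\{s,v\}$, some path from $s$ to $v$ avoids $w$ exactly when $A[v,w]=A[s,w]$. Taking $w=z$ tests reachability, and taking $w\in V$ tests dominance, both in constant time.

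To \emph{offer} $w$ to $v$ means the following: if $v$ is reachable, $w\ne v$ dominates $v$, and the stored vertex $d(v)$ dominates $w$, then set $d(v)\leftarrow w$. Here $v$ and $w$ range over $V\setminus\{s\}$. Initially we set $d(v)=s$ and offer every $w$ to every $v$. After each deletion we first update $A$. Then, for each $w$, we offer $w$ to the vertices listed in the report for $V(H)\setminus\{w\}$. If $s$ is listed there, we offer $w$ to all vertices.

Suppose $v$ remains reachable. Its old dominators still dominate it, in the same order. If $w$ is a new dominator of $v$, then $s$ and $v$ have just fallen into different pieces in $H\setminus w$. At least one of these two pieces is listed, so $w$ is offered to $v$. Hence $d(v)$ ends up as the last dominator before $v$.

By Lemma~\ref{lem:half}, for a fixed $w$ each vertex, including $s$, is listed $O(\log n)$ times. So there are $O(n^2\log n)=O(mn\log n)$ offers in all, and each takes constant time.
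\end{proof}

\end{document}
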